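# A short self-contained proof of the equivalence of critical and subcritical Trudinger–Moser–Adams inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam, Lu and Zhang found the blow-up rate of the subcritical Trudinger–Moser and Adams suprema on $\mathbb R^N$, and an identity linking them to the critical suprema. Their proof quotes the sharp singular Moser and Adams inequalities on bounded domains. We give one short proof for both operators that quotes no exponential inequality. Its core is an explicit bounded Lyapunov function whose rate of decrease dominates the exponential integrand. The proof also extends to every fractional order.

## 1. Introduction

### The theorem

Let $\omega$ be the area of the unit sphere in $\mathbb R^N$. We treat two cases together:

$$(P,\gamma,d)=(\nabla,1,1),\quad N\ge2,\qquad\text{or}\qquad (P,\gamma,d)=(\Delta,2,N-2),\quad N\ge3 .$$

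In both, $\big|P\log|x|\big|=d|x|^{-\gamma}$. Fix $0\le\beta<N$ and put

$$p=\frac N\gamma,\quad q=\frac p{p-1},\quad \sigma=1-\frac\beta N,\quad \alpha_*=\frac N\omega(d\omega)^q,\quad \phi(t)=\sum_{j\in\mathbb N,\ j\ge p-1}\frac{t^j}{j!}.$$

Thus $\alpha_*$ is Moser's constant $N\omega^{1/(N-1)}$ for $\nabla$, and Adams' constant $\beta(N,2)$ for $\Delta$. For $u\in W^{\gamma,p}(\mathbb R^N)\setminus\{0\}$ and $a,b>0$, define

$$J_\alpha(u)=\int_{\mathbb R^N}\phi\big(\sigma\alpha|u|^q\big)\frac{dx}{|x|^\beta},$$

$$S(\alpha)=\sup_{\|Pu\|_p\le1}\frac{J_\alpha(u)}{\|u\|_p^{p\sigma}},\qquad M_{a,b}(\alpha)=\sup_{\|Pu\|_p^a+\|u\|_p^b\le1}J_\alpha(u).$$

Unless stated otherwise, positive constants $c,C$, and those implicit in $\asymp$, depend only on $N,\gamma,\beta$.

**Theorem** (Lam–Lu–Zhang [9]).

(i) *For $\alpha_*/2\le\alpha<\alpha_*$,*
$$S(\alpha)\asymp\big(1-(\alpha/\alpha_*)^{p-1}\big)^{-\sigma}.$$
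*Moreover, $S(\alpha_*)=\infty$.*

(ii) *For all $a,b,\alpha>0$,*
$$M_{a,b}(\alpha)=\sup_{0<\theta<1}\Big(\frac{1-\theta^a}{\theta^b}\Big)^{p\sigma/b}S(\theta^q\alpha).$$

(iii) *$M_{a,b}(\alpha_*)<\infty$ if and only if $b\le p$. If $\alpha>\alpha_*$, then $M_{a,b}(\alpha)=\infty$.*

For $P=\nabla$ this gives Theorems 1.1 and 1.2 of [9], and for $P=\Delta$ it gives Theorems 1.3 and 1.4. The identities there are (ii) with $\alpha=\alpha_*$. The proof occupies Sections 2–5. Section 6 extends it to $(-\Delta)^{\gamma/2}$, which gives the conclusion of the conditional Theorem 1.5 of [9] without its hypothesis.

### Previous results and proofs

For $\nabla$ and $\beta=0$, the subcritical inequality with sharp range of exponents is due to Adachi and Tanaka [1]. The critical one is due to Ruf [15] and Li and Ruf [11], and its singular version to Adimurthi and Yang [4]. Lam and Lu [8] proved the critical inequality for $\Delta$. Cassani, Sani and Tarsi [5] discovered the equivalence for $N=2$, $\beta=0$.

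The proof in [9] truncates $u$ at a height depending on $\alpha$. On the resulting level set it applies the sharp singular Moser inequality [13, 3] or the sharp singular Adams inequality with Navier boundary data [17, 7]. These quoted theorems carry the main difficulty. Fontana and Morpurgo [6] later obtained the critical inequality and the subcritical rate in all orders. They start from Adams' inequality on sets of finite measure and use several decompositions of the function and its potential.

Underneath these results lies Moser's one-dimensional lemma [13] (see also Marshall [12]), or its extension, the Adams–Garsia lemma [2]. The standard proof of the latter estimates the measure of every sublevel set of the exponent. Recently, Li and Sun [10] derived Moser's lemma from the stability of Hölder's inequality, through a level-set estimate and a duality theorem.

### What is new

The contribution is the proof, which is simpler in three ways.

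1. **The one-dimensional lemma is proved by differentiating one function.** Two derivatives and Young's inequality replace the level-set estimates. No stability or duality theorem is needed. I have not seen this argument elsewhere.
2. **There is no bounded-domain stage.** The norm $\|u\|_p$ enters that lemma as an initial value. This removes the truncation of $u$, the boundary conditions and both quoted theorems. Neither the Pólya–Szegő inequality nor a comparison principle is used.
3. **One test-function computation gives every sharpness statement**, for both operators. Three families of test functions are used in [9].

The remaining steps follow known ideas and are proved in full. The reduction to one dimension follows O'Neil [14] and Adams [2]. A local estimate like (4) appears in [6, Theorem 5]. The test functions are smoothed Moser functions, and the scaling argument condenses that of [5, 9].

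Beyond calculus, Hölder's inequality and density of smooth functions, Sections 2–5 use only two facts about the decreasing rearrangement $f^*(s)=\inf\{\lambda\ge0:|\{|f|>\lambda\}|\le s\}$. These are equimeasurability and the Hardy–Littlewood inequality $\int|f_1f_2|\le\int_0^\infty f_1^*f_2^*$.

## 2. The one-dimensional lemma

The following is a form of the Adams–Garsia lemma with an initial value.

**Lemma 1.** *Let $A,\mu>0$, and let $g\ge0$ satisfy $\mu^p+\int_0^\infty g^p\le1$. Put*
$$w(t)=A\mu+\int_0^tg,\qquad E(t)=\mu^p+\int_0^tg^p .$$
*Then*
$$\int_0^\infty\exp\Big(\sigma\big[w+p(1-E)^{1/p}\big]^q-\sigma t\Big)\,dt\le C(p,\sigma,A).$$

*Proof.* Let $D=(1+E)/2$ and $\rho=(E/D)^{q-1}$. The function $\rho$ is nondecreasing, with values in $(0,1]$. Define the locally absolutely continuous functions

$$G=t-w^qE^{1-q},\qquad F=t-w^qD^{1-q}=\rho G+(1-\rho)t .$$

Since $1-E=2(1-D)$, Hölder's inequality for a sum of two terms gives

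$$\big[w+p(1-E)^{1/p}\big]^q=\big[D^{1/p}\cdot wD^{-1/p}+(1-D)^{1/p}\cdot2^{1/p}p\big]^q\le w^qD^{1-q}+2^{q-1}p^q .$$

So it suffices to bound $\int_0^\infty e^{-\sigma F}dt$.

Put $z=(w/E)^{q-1}g$. Using $(q-1)p=q$, we find almost everywhere

$$G'=1-qz+(q-1)z^p,\qquad F'=1-q\rho z+\tfrac12(q-1)\rho^pz^p .$$

Young's inequality says that $qXz-(q-1)Yz^p\le X^qY^{1-q}$ for $X,Y>0$. Taking $(X,Y)=(1,1)$ and then $(2-\rho,\frac32)$, we get

$$G'\ge0,\qquad 2G'-F'\ge1-(2-\rho)^q(2/3)^{q-1}. \tag{1}$$

As $D\ge E$, it follows that

$$F\ge G\ge G(0)=-A^q. \tag{2}$$

Fix $\kappa=\kappa(p)\in(0,1)$ so close to $1$ that $\delta:=1-(2-\kappa)^q(2/3)^{q-1}>0$. Let $T=\inf\{t\ge0:\rho(t)\ge\kappa\}\in[0,\infty]$.

For $t<T$ we have $F=\rho G+(1-\rho)t\ge-A^q+(1-\kappa)t$.

For $t>T$ we use the Lyapunov function

$$\Psi=2e^{-\sigma G}-e^{-\sigma F}.$$

By (2), $0\le\Psi\le2e^{\sigma A^q}$. By (1) and (2),

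$$-\Psi'=\sigma\big(2G'e^{-\sigma G}-F'e^{-\sigma F}\big)\ge\sigma(2G'-F')e^{-\sigma F}\ge\sigma\delta\,e^{-\sigma F}.$$

Integrating over the two ranges gives

$$\int_0^\infty e^{-\sigma F}dt\le\frac{e^{\sigma A^q}}\sigma\Big(\frac1{1-\kappa}+\frac2\delta\Big).\qquad\blacksquare$$

The choice of $\Psi$ has a simple reason. Up to a constant, $G$ is the deficit in Hölder's inequality, so it never decreases. It stalls only where $z=1$, and there $F$ decreases at a definite rate once $E$ is near $1$.

## 3. The critical bound

**Lemma 2.** $M_{p,p}(\alpha_*)<\infty$.

*Proof.* Put $v=\alpha_*^{1/q}|u|$, $f=|Pu|$ and $\mu=\|u\|_p$. Let $B$ be the ball of volume $1$ centred at $0$, and set

$$k(y)=\alpha_*^{1/q}\,\frac{|y|^{\gamma-N}}{d\omega}\mathbf 1_B(y)=\Big(\frac\omega N|y|^N\Big)^{-1/q}\mathbf 1_B(y),\qquad\text{so that}\quad k^*(r)=r^{-1/q}\mathbf 1_{\{r<1\}}. \tag{3}$$

*Step 1: a pointwise bound.* With $A=\alpha_*^{1/q}$, every $u\in W^{\gamma,p}$ satisfies

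$$v\le A\mu+k*f\quad\text{a.e.} \tag{4}$$

Since $k\in L^1$, by density we may assume that $u$ is smooth. Let $m(r)$ be the mean of $u$ over the sphere of radius $r$ about $x$. Then

$$\omega r^{N-1}|m'(r)|\le\int_{|y|=r}|\nabla u(x-y)|\,dS(y),\qquad \omega r^{N-1}m'(r)=\int_{|y|<r}\Delta u(x-y)\,dy .$$

Divide the relevant formula by $\omega r^{N-1}$ and integrate. For $r$ up to the radius of $B$, this gives

$$|u(x)|\le|m(r)|+\frac1{d\omega}\int_B|y|^{\gamma-N}f(x-y)\,dy .$$

Now average over these $r$ against $\omega r^{N-1}dr$. The first term contributes at most $\int_{x+B}|u|\le\mu$, which proves (4).

*Step 2: reduction to one variable.* Assume from now on that $\mu^p+\|f\|_p^p\le1$. Fix $0<s<1$ and write $k=k_1+k_2$ with $k_1=\min(k,s^{-1/q})$. By (3), $\|k_2\|_1=(p-1)s^{1/p}$. For every set $U$ of measure $s$, Hardy–Littlewood and Fubini give

$$k_1*f\le s^{-1/q}\int_0^sf^*+\int_s^1r^{-1/q}f^*(r)\,dr,\qquad \frac1s\int_Uk_2*f\le(p-1)s^{-1/q}\int_0^sf^* .$$

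Together with (4), these bound the mean of $v$ over every set of measure $s$, and hence they bound $v^*(s)$. Applying Hölder's inequality to $\int_0^sf^*$, we obtain

$$v^*(s)\le A\mu+\int_s^1r^{-1/q}f^*(r)\,dr+p\Big(\int_0^s(f^*)^p\Big)^{1/p}.$$

Put $s=e^{-t}$ and $g(t)=e^{-t/p}f^*(e^{-t})$. In the notation of Lemma 1, the first two terms add up to $w(t)$, and $E(t)=\mu^p+\int_s^1(f^*)^p$. Therefore

$$v^*(e^{-t})\le w(t)+p\,(1-E(t))^{1/p}. \tag{5}$$

*Step 3: integration.* The rearrangement of $|x|^{-\beta}$ is $Cs^{\sigma-1}$, so

$$J_{\alpha_*}(u)\le C\int_0^\infty\phi\big(\sigma v^*(s)^q\big)s^{\sigma-1}ds .$$

The integral over $(0,1)$ is at most $\int_0^\infty\exp\big(\sigma v^*(e^{-t})^q-\sigma t\big)dt$, which is bounded by (5) and Lemma 1.

For $s\ge1$ we have $v^*(s)\le\|v\|_p\le\alpha_*^{1/q}$. Since $\phi(y)\le Cy^{p-1}$ for $0\le y\le\alpha_*$, the integrand is then at most $Cv^*(s)^p$. Its integral is at most $C\|v\|_p^p\le C$. $\blacksquare$

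## 4. The lower bound

**Lemma 3.** *$S(\tau\alpha_*)\ge c(1-\tau)^{-\sigma}$ for $\frac12\le\tau<1$.*

*Proof.* Fix a smooth radial $\chi$ with $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. For $L\ge1$ let

$$u_L(x)=\int_0^L\chi(e^tx)\,dt .$$

Then $u_L=L$ for $|x|\le e^{-L}$, and $\|u_L\|_p\le\|\chi\|_p\int_0^\infty e^{-\gamma t}dt\le C$.

The function $Pu_L=\int_0^Le^{\gamma t}(P\chi)(e^tx)\,dt$ is bounded by $C|x|^{-\gamma}$ and vanishes outside $e^{-L}\le|x|\le2$. For $2e^{-L}<|x|<1$ we have $u_L=\log(1/|x|)+\text{const}$, so $|Pu_L|=d|x|^{-\gamma}$ there. The two remaining annuli have ratio of radii $2$. Hence

$$\|Pu_L\|_p^p\le d^p\omega\,(L+C_1), \tag{6}$$

with $C_1>0$ independent of $L$.

Let $u=u_L/(d^p\omega(L+C_1))^{1/p}$. Then $\|Pu\|_p\le1$ and $\|u\|_p^p\le C/L$. On the ball $|x|\le e^{-L}$,

$$\alpha_*u^q=NL(1+C_1/L)^{1-q}\ge NL-N(q-1)C_1 .$$

The integral of $|x|^{-\beta}$ over this ball is $ce^{-N\sigma L}$, and $\phi(y)\ge e^y/2$ for large $y$. So there is $L_0\ge1$, independent of $\tau$, such that

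$$S(\tau\alpha_*)\ge cL^\sigma e^{-N\sigma(1-\tau)L}\qquad\text{for }L\ge L_0 .$$

Take $L=L_0/(1-\tau)$. $\blacksquare$

## 5. Proof of the Theorem

**(ii).** The dilation $u\mapsto u(\cdot/\lambda)$ preserves $\|Pu\|_p$. It multiplies both $J_\alpha(u)$ and $\|u\|_p^{p\sigma}$ by $\lambda^{N\sigma}$. Also $J_\alpha(\theta u)=J_{\theta^q\alpha}(u)$. Therefore, for all $\theta,\mu>0$,

$$\sup\big\{J_\alpha(u):\|Pu\|_p\le\theta,\ \|u\|_p\le\mu\big\}=(\mu/\theta)^{p\sigma}S(\theta^q\alpha). \tag{7}$$

If $Pu=0$, then (4) applied to $u(\cdot/\lambda)$ with $\lambda\to0$ gives $u=0$. So every $u$ admissible for $M_{a,b}$ has $0<\|Pu\|_p<1$. The admissible set is thus the union of the sets in (7) over $0<\theta<1$, with $\mu=(1-\theta^a)^{1/b}$. This proves (ii).

**(i).** By (ii) with $a=b=p$ and Lemma 2,

$$S(\theta^q\alpha_*)\le C\Big(\frac{\theta^p}{1-\theta^p}\Big)^\sigma\qquad(0<\theta<1). \tag{8}$$

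If $\alpha=\theta^q\alpha_*$, then $\theta^p=(\alpha/\alpha_*)^{p-1}$, so (8) gives the upper bound. Lemma 3 gives the lower bound, since $1-\tau\asymp1-\tau^{p-1}$. As $S$ is nondecreasing, $S(\alpha_*)=\infty$.

**(iii).** Take $\alpha=\alpha_*$ in (ii), and let constants depend also on $a,b$. By (8), the expression under the supremum is at most $C(1-\theta)^{\sigma(p/b-1)}$ on $(0,1)$. By Lemma 3, it is at least $c(1-\theta)^{\sigma(p/b-1)}$ near $\theta=1$. So it is bounded exactly when $b\le p$.

If $\alpha>\alpha_*$, the term in (ii) with $\theta^q\alpha=\alpha_*$ is infinite. $\blacksquare$

## 6. Fractional orders

Let $0<\gamma<N$ and $P=(-\Delta)^{\gamma/2}$, and let $W^{\gamma,p}$ be the Bessel potential space. Define $d$ by

$$d\omega=\frac{\pi^{N/2}2^\gamma\,\Gamma(\gamma/2)}{\Gamma((N-\gamma)/2)},$$

and keep all other notation. Then $\alpha_*$ is the constant $\beta_0(N,\gamma)$ of [9].

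**Proposition.** *The Theorem holds for this $P$.*

We use the following standard facts; see [16, Chapter V] and [6, Section 1]. Schwartz functions are dense in $W^{\gamma,p}$, and $P:W^{\gamma,p}\to L^p$ is bounded. For Schwartz $u$ we have $|Pu(x)|\le C_u(1+|x|)^{-N-\gamma}$ and $u=K*Pu$, where $K(y)=|y|^{\gamma-N}/(d\omega)$.

*Proof.* Apart from its homogeneity, the operator entered Sections 2–5 only through (4), where any constant $A=A(N,\gamma)$ will do, and through (6).

*Proof of (4).* We may assume that $u$ is Schwartz. Take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ near $0$. Put $\psi=(\eta(\cdot/2)-\eta)K\in C_c^\infty$ and $\psi_j=2^{j(\gamma-N)}\psi(2^{-j}\cdot)$. Then $K=\eta K+\sum_{j\ge0}\psi_j$, and the partial sums lie between $0$ and $K$. By dominated convergence,

$$u=(\eta K)*Pu+\sum_{j\ge0}\psi_j*Pu=(\eta K)*Pu+\sum_{j\ge0}(P\psi_j)*u .$$

By scaling, $\|P\psi_j\|_q=2^{-j\gamma}\|P\psi\|_q$. So the last sum is bounded by $C\|u\|_p$. Since $\alpha_*^{1/q}\eta K\le k$, (4) follows.

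*Proof of (6).* The function $P\chi$ is radial. Put $h(\xi)=e^{\gamma\xi}(P\chi)(e^\xi e_1)$ for $\xi\in\mathbb R$. Then $|h(\xi)|\le Ce^{-\gamma|\xi|}$, and the identity $1=\chi(0)=\int K\,P\chi$ says that $\int_{\mathbb R}h=d$.

For $|x|=e^\xi$ we have $Pu_L(x)=|x|^{-\gamma}H(\xi)$, where $H(\xi)=\int_\xi^{\xi+L}h$. The decay of $h$ gives

$$\big|H(\xi)-d\,\mathbf 1_{(-L,0)}(\xi)\big|\le C\big(e^{-\gamma|\xi|}+e^{-\gamma|\xi+L|}\big).$$

Since $|\cdot|^p$ is Lipschitz on bounded sets, $\|Pu_L\|_p^p=\omega\int_{\mathbb R}|H|^p\le d^p\omega L+C$. $\blacksquare$
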